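\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Accuracy Limits of Cooperative Localization and the $d$-Dimensional Algebraic Connectivity of Complete Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A network of $n$ nodes in $\R^d$ estimates its own shape from noisy measurements of all pairwise ranges. We study the best accuracy over all placements of the nodes, a problem that had been solved only for $d\le2$. The largest possible Fisher information in the weakest mode is $a_d(K_n)$, the $d$-dimensional algebraic connectivity of the complete graph. Lew, Nevo, Peled and Raz conjectured that it equals $\max\{1,n/(2d)\}$. We prove the asymptotic form of this conjecture: the ratio of the two sides tends to $1$ as $d\to\infty$, uniformly in $n>d$. In every dimension we prove $a_d(K_n)\le1+(n-2)/(2(d-1))$, and we prove the exact bound $n/(2d)$ for placements with vanishing third central moments. For each fixed $d$, the least trace of the Cram\'er--Rao lower bound (CRLB) is shown to converge to $d^2+(d-2)^2$ times the ranging variance as $n\to\infty$. Nodes spread uniformly over a sphere attain this limit.
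\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

The accuracy of range-based localization depends on the waveform and on the geometry. Godrich, Haimovich and Blum \cite{GHB} separated these two factors for a single target observed by a MIMO radar, and minimized the geometric one. They bound the inverse of the Fisher information matrix (FIM) by the reciprocals of its diagonal entries, and use the fact that bearings are unit vectors to reach a convex problem in one variable. Centered symmetric constellations then make every step tight. For one target in higher dimension, optimal bearings are described by tight frames \cite{ZCL}.

In cooperative localization every node is a target and also serves as a sensor for the others \cite{Patwari,AshMoses}. The bearings can no longer be chosen freely, since the nodes cannot all be surrounded by one another. Lower bounds expressed through network connectivity, such as \cite{HengGao}, do not capture this obstruction.

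The FIM of a network is the stiffness matrix of rigidity theory \cite{LeNy}. Jord\'an and Tanigawa \cite{JT} defined the $d$-dimensional algebraic connectivity $a_d(G)$ as the supremum, over placements, of its smallest nontrivial eigenvalue. Building on Zhu \cite{Zhu}, they showed that $a_2(K_n)=n/2$, with the regular polygon optimal. For $d\ge3$, Lew, Nevo, Peled and Raz \cite{LNPR1,LNPR2} proved that $a_d(K_{d+1})=1$ and that, for $n\ge d+1$,
\begin{equation}\label{eq:known}
\max\Big\{1,\frac12\Big\lfloor\frac nd\Big\rfloor\Big\}\le a_d(K_n)\le\frac{2n}{3(d-1)}+\frac13 .
\end{equation}
The lower bound $1$ comes from the generalized star of \cite{LNPR2}, a spanning subgraph of $K_n$. They conjectured \cite[Section 3]{LNPR2} that
\begin{equation}\label{eq:conj}
a_d(K_n)=\max\Big\{1,\frac n{2d}\Big\}.
\end{equation}
For large $d$, the upper bound in \eqref{eq:known} exceeds this value by a factor $4/3$ when $n\gg d$, and by $5/3$ when $n=2d$. Later work treats graph blow-ups and complete bipartite graphs \cite{JungLew}, and the second largest eigenvalue of centered spherical placements \cite{WangLu}. We know of no published improvement of \eqref{eq:known}.

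We carry the method of \cite{GHB} over to networks. At each node the information is split into a radial and a transverse part, which leads to a convex problem in one variable. A new constraint links the nodes: in a harmonic-mean sense, at most half of the information is transverse. When $n$ is comparable to $d$, we apply the same comparison of a matrix with its diagonal to the Gram matrix of the nodes.

\subsection{Main Contributions}

Throughout, $d\ge3$. We establish the following results.
\begin{enumerate}
\item Conjecture \eqref{eq:conj} holds up to a factor $1+o(1)$ as $d\to\infty$, uniformly in $n>d$ (Theorem \ref{th:main}). This includes the plateau at $1$ and the transition at $n=2d$, and it requires improving both sides of \eqref{eq:known}.
\item For all $n>d$ we have $a_d(K_n)\le1+(n-2)/(2(d-1))$ (Theorem \ref{th:gap}). This is smaller than the upper bound in \eqref{eq:known} whenever $n>4d-10$.
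\item The bound $n/(2d)$ holds exactly for placements with vanishing third central moments, including all centrally symmetric ones (Theorem \ref{th:skew}).
\item For fixed $d$, the least trace of the normalized CRLB is $\gamma_d+O_d(n^{-1/2})$, where
\[
\gamma_d=2+2(d-1)^2=d^2+(d-2)^2
\]
(Theorem \ref{th:trace}). For the sum of the single-node bounds, regular polytopes are exactly optimal (Proposition \ref{pr:exact}).
\end{enumerate}
We do not decide exact equality in \eqref{eq:conj} for a fixed dimension.

Section \ref{s:model} sets up the model, and Section \ref{s:crlb} relates the network FIM to simpler quantities. Sections \ref{s:loc} and \ref{s:worst} optimize the total variance and the weakest mode, respectively. Conclusions follow in Section \ref{s:concl}, and the longer derivations are in the appendices.

Bold letters denote vectors and matrices. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\mb L^+$ for the pseudoinverse, $\preceq$ for the semidefinite order, and $\mb 1$ for the all-one vector.

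\section{System Model}\label{s:model}

An \emph{array} $\mb p$ consists of $n\ge d+1$ distinct points $\mb p_1,\dots,\mb p_n\in\R^d$ that do not lie in a hyperplane. Put
\[
\ell_{ij}=\|\mb p_i-\mb p_j\|,\qquad \mb u_{ij}=(\mb p_i-\mb p_j)/\ell_{ij}.
\]
Each range $\ell_{ij}$, $i<j$, is observed in independent Gaussian noise of variance $\sigma^2$. The waveform and the signal-to-noise ratio enter only through $\sigma^2$. As in \cite{GHB}, differences in path loss are neglected.

The FIM of the positions is $\mb L/\sigma^2$, where for a displacement $\mb v=(\mb v_1,\dots,\mb v_n)$
\begin{equation}\label{eq:L}
\mb v^T\mb L\mb v=\sum_{i<j}\big((\mb v_i-\mb v_j)^T\mb u_{ij}\big)^2 .
\end{equation}
The diagonal blocks of $\mb L$ are
\[
\mb D_i=\sum_{j\ne i}\mb u_{ij}\mb u_{ij}^T,\qquad \tr\mb D_i=n-1 .
\]
For an array, $\mb D_i$ is positive definite. It is the normalized FIM of node $i$ when all other positions are known.

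The \emph{rigid motions} are the displacements $\mb v_i=\mb A\mb p_i+\mb b$ with $\mb A$ skew-symmetric. They form a subspace of $\ker\mb L$ of dimension $\nu=\binom{d+1}2$, and Proposition \ref{pr:scatter} shows that this is the whole kernel. Let $\mb\Pi$ be the orthogonal projector onto its complement. The CRLB for the shape of the array is $\sigma^2\mb L^+$ \cite{AshMoses}.

Two measures of accuracy are considered. The first is the total variance $\tr\mb L^+$. The second is the information $\lambda(\mb p)$ in the weakest mode, that is, the $(\nu+1)$-th smallest eigenvalue of $\mb L$. Then
\[
a_d(K_n)=\sup_{\mb p}\lambda(\mb p).
\]
The usual definition also allows coincident points, but this does not change the supremum \cite[Lemma 2.4]{LNPR1}. By continuity we may even restrict to arrays in general position.

\section{Localization CRLB}\label{s:crlb}

\subsection{Bounds from a Single Node}

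The matrix $\mb L$ is singular, so the diagonal bound used in \cite{GHB} needs a correction for rigid motions. The first inequality below is an analogue of Fiedler's minimum-degree bound \cite{Fiedler}.

\begin{proposition}\label{pr:node}
Let $\mb e$ be a unit eigenvector of $\mb D_i$ with eigenvalue $\delta$. Then
\[
\lambda(\mb p)\le1+\delta,\qquad \mb e^T[\mb L^+]_{ii}\,\mb e\ge\frac{\delta}{(1+\delta)^2}.
\]
\end{proposition}

\begin{IEEEproof}
Let $\mb v$ equal $\mb e$ at node $i$ and vanish elsewhere, so that $\mb v^T\mb L\mb v=\delta>0$. A rigid motion $\mb w$ satisfies $\mb w_j^T\mb u_{ij}=\mb w_i^T\mb u_{ij}$ for every $j\ne i$. Hence
\[
\|\mb v-\mb w\|^2\ge\|\mb e-\mb w_i\|^2+\mb w_i^T\mb D_i\mb w_i\ge\frac\delta{1+\delta}.
\]
Thus $\mb v^T\mb\Pi\mb v\ge\delta/(1+\delta)$. The first claim follows from $\mb v^T\mb L\mb v\ge\lambda(\mb p)\,\mb v^T\mb\Pi\mb v$. The second follows from the Cauchy--Schwarz inequality $(\mb v^T\mb\Pi\mb v)^2\le(\mb v^T\mb L\mb v)(\mb v^T\mb L^+\mb v)$.
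\end{IEEEproof}

\subsection{A Bound from the Scatter Matrix}

In the opposite direction, an isotropic array of small diameter has no weak mode.

\begin{proposition}\label{pr:scatter}
Let the centroid of the array be the origin, and let $\mb P$ be the $n\times d$ matrix with rows $\mb p_i^T$. Then
\[
\lambda(\mb p)\ge\frac{\lambda_{\min}(\mb P^T\mb P)}{\max_{i,j}\ell_{ij}^2}.
\]
\end{proposition}

\begin{IEEEproof}
Let $\mb v$ be orthogonal to the rigid motions, and let $\mb V$ have rows $\mb v_i^T$. Then $\mb V^T\mb 1=\mb 0$ and $\mb V^T\mb P$ is symmetric. The matrix with entries $(\mb v_i-\mb v_j)^T(\mb p_i-\mb p_j)$ is
\[
\mb S=\mb a\mb 1^T+\mb 1\mb a^T-\mb X,\qquad a_i=\mb v_i^T\mb p_i,\qquad \mb X=\mb V\mb P^T+\mb P\mb V^T .
\]
Since $\mb X\mb 1=\mb 0$, the matrix $\mb X$ is orthogonal to the first two terms. Therefore
\[
\|\mb S\|^2\ge\|\mb X\|^2=2\|\mb V\mb P^T\|^2+2\tr\big((\mb V^T\mb P)^2\big)\ge2\lambda_{\min}(\mb P^T\mb P)\|\mb v\|^2 .
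\]
By \eqref{eq:L}, $\mb v^T\mb L\mb v\ge\|\mb S\|^2/(2\max\ell_{ij}^2)$.
\end{IEEEproof}

\subsection{Discussion}

\begin{itemize}
\item The identity $\tr\mb L=n(n-1)$ gives $\tr\mb L^+\ge d^2-o(1)$ as $n\to\infty$. Approaching this value would require nearly isotropic bearings at almost every node.
\item By Proposition \ref{pr:node}, one node with anisotropic bearings limits the weakest mode of the whole network.
\end{itemize}

\section{Effect of Node Locations}\label{s:loc}

\subsection{Radial and Transverse Information}

Put the origin at the centroid, and write $\mb p_i=r_i\mb e_i$ with $r_i\ge0$ and $\|\mb e_i\|=1$. If $r_i=0$, the choice of $\mb e_i$ is arbitrary. The \emph{transverse information} at node $i$ is
\[
\tau_i=\tr\mb D_i-\mb e_i^T\mb D_i\mb e_i=\sum_{j\ne i}\big(1-(\mb e_i^T\mb u_{ij})^2\big).
\]

\begin{proposition}\label{pr:harm}
Any $n\ge2$ distinct points satisfy
\begin{equation}\label{eq:harm}
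\frac1{1+\tau_i}\ge\frac{2r_i}{\sum_jr_j}\quad\text{for all }i,\qquad\text{and hence}\qquad\sum_{i=1}^n\frac1{1+\tau_i}\ge2 .
\end{equation}
If all $r_i$ are equal, then $\tau_i=n/2-1$ for every $i$.
\end{proposition}

\begin{IEEEproof}
Let $h_{ij}$ be the distance from the origin to the line through $\mb p_i$ and $\mb p_j$. Then $r_i^2\tau_i=\sum_{j\ne i}h_{ij}^2$. This line contains the point $(r_j\mb p_i+r_i\mb p_j)/(r_i+r_j)$, so
\begin{equation}\label{eq:pair}
h_{ij}^2\le\frac{2r_ir_j}{(r_i+r_j)^2}\big(r_ir_j+\mb p_i^T\mb p_j\big)\le\frac12\big(r_ir_j+\mb p_i^T\mb p_j\big).
\end{equation}
Sum over $j\ne i$ and use $\sum_{j\ne i}\mb p_j=-\mb p_i$. The result is $r_i^2\tau_i\le\frac12r_i\sum_jr_j-r_i^2$. This is \eqref{eq:harm} when $r_i>0$, and the case $r_i=0$ is trivial. When $r_i=r_j$, both inequalities in \eqref{eq:pair} are equalities.
\end{IEEEproof}

With this constraint, the optimization of \cite{GHB} can be carried out for all nodes at once.

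\begin{proposition}\label{pr:exact}
Every array satisfies
\begin{equation}\label{eq:exact}
\sum_{i=1}^n\tr\mb D_i^{-1}\ge2+\frac{2(d-1)^2n}{n-2}.
\end{equation}
Equality holds if and only if the nodes lie on a sphere about their centroid and each $\mb D_i$ is a linear combination of $\mb I$ and $\mb e_i\mb e_i^T$. In particular, it holds for the vertices of every regular polytope.
\end{proposition}

\begin{IEEEproof}
Work in an orthonormal basis that starts with $\mb e_i$. Each diagonal entry of $\mb D_i^{-1}$ is at least the reciprocal of the corresponding entry of $\mb D_i$. With $z_i=1/(1+\tau_i)\in(1/n,1)$, the arithmetic--harmonic mean inequality gives
\[
\tr\mb D_i^{-1}\ge\frac1{n-1-\tau_i}+\frac{(d-1)^2}{\tau_i}=f(z_i),\qquad f(z)=\frac z{nz-1}+\frac{(d-1)^2z}{1-z}.
\]
Equality holds exactly when $\mb D_i$ has the stated form.

The function $f$ is strictly convex on $(1/n,1)$, and $f'(2/n)>0$. By \eqref{eq:harm} the mean of the $z_i$ is at least $2/n$. Hence $\sum_if(z_i)\ge nf(2/n)$, which is \eqref{eq:exact}. Equality forces $z_i=2/n$ for all $i$. Then \eqref{eq:harm} shows that no $r_i$ exceeds the mean radius, so all radii are equal. The converse follows from the last statement of Proposition \ref{pr:harm}.

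In a regular polytope, the stabilizer of a vertex acts irreducibly on $\mb e_i^\perp$ and commutes with $\mb D_i$. Thus $\mb D_i$ has the stated form.
\end{IEEEproof}

\subsection{Minimum Total Variance}

The sum in \eqref{eq:harm} may be dominated by a few remote nodes, whose displacements are nearly rigid motions. To pass to $\mb L^+$ we need a version of \eqref{eq:exact} in which each node contributes a bounded amount.

\begin{proposition}\label{pr:robust}
For any $n\ge2$ distinct points in $\R^d$ and any $c\ge1$,
\[
\sum_{i=1}^n\tr(c\mb I+\mb D_i)^{-1}\ge\gamma_d-16d^4\sqrt{c/n}.
\]
\end{proposition}

The derivation is given in Appendix \ref{a:robust}.

\begin{theorem}\label{th:trace}
For fixed $d$ and $n\to\infty$,
\[
\inf_{\mb p}\tr\mb L^+=\gamma_d+O_d(n^{-1/2}).
\]
\end{theorem}

\begin{IEEEproof}
For the lower bound we may assume $\tr\mb L^+\le\gamma_d$. Let $B$ be the set of nodes with $\lambda_{\min}(\mb D_i)<1$. For a positive definite matrix, each diagonal block of the inverse dominates the inverse of that block. Therefore
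\[
\frac{|B|}2\le\sum_i\tr(\mb I+\mb D_i)^{-1}\le\tr(\mb I+\mb L)^{-1}\le\nu+\gamma_d .
\]
Let $\mb D_i'$ be the blocks of the point set with $B$ removed, so that $\mb D_i\preceq\mb D_i'+|B|\mb I$ for $i\notin B$. Since $\delta/(1+\delta)^2\ge1/(3+\delta)$ for $\delta\ge1$, Proposition \ref{pr:node} gives
\[
\tr\mb L^+\ge\sum_{i\notin B}\tr(3\mb I+\mb D_i)^{-1}\ge\sum_{i\notin B}\tr\big((3+|B|)\mb I+\mb D_i'\big)^{-1}.
\]
By Proposition \ref{pr:robust}, this is at least $\gamma_d-O_d(n^{-1/2})$.

For the upper bound, draw the nodes independently and uniformly from the unit sphere. There $(\mb p_i^T\mb u_{ij})^2=(1-\mb p_i^T\mb p_j)/2$, so rotational symmetry gives
\[
\mathbb E[\mb D_i\mid\mb p_i]=\frac{n-1}2\Big(\mb p_i\mb p_i^T+\frac{\mb I-\mb p_i\mb p_i^T}{d-1}\Big).
\]
Let $\mb L_0$ be the block diagonal matrix with these blocks. Then $\tr\mb L_0^{-1}=n\gamma_d/(n-1)$.

Given $\mb p_i$, the block $\mb D_i$ is a sum of $n-1$ independent matrices of norm $1$. Each off-diagonal block of $\mb L$ also has norm $1$. Hence $\mathbb E\|\mb L-\mb L_0\|^2\le2n^2$, and $\|\mb L-\mb L_0\|^2\le4n^2$ with probability at least $1/2$. By the law of large numbers and Proposition \ref{pr:scatter}, $\lambda(\mb p)\ge n/(8d)$ with probability tending to $1$. Fix an array with both properties.

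Let $\lambda_k$ and $\mu_k$ be the eigenvalues of $\mb L$ and $\mb L_0$ in increasing order. The Hoffman--Wielandt inequality \cite{HW} gives $\sum_k(\lambda_k-\mu_k)^2\le\|\mb L-\mb L_0\|^2\le4n^2$. For $k>\nu$,
\[
\frac1{\lambda_k}=\frac1{\mu_k}+\frac{\mu_k-\lambda_k}{\mu_k^2}+\frac{(\mu_k-\lambda_k)^2}{\lambda_k\mu_k^2}.
\]
Here $\mu_k\ge(n-1)/(2(d-1))$. The second terms therefore sum to $O_d(n^{-1/2})$ by Cauchy--Schwarz, and the third terms sum to $O_d(1/n)$.
\end{IEEEproof}

\subsection{Discussion}

\begin{itemize}
\item In three dimensions the best bound on the root-mean-square error per node is asymptotically $\sigma\sqrt{10/n}$. A single target surrounded by $n$ ideally placed sensors has $\sigma\sqrt{9/n}$. In general, cooperation multiplies the variance by $1+(1-2/d)^2$.
\item The limit persists if every node also ranges to $a\ge1$ anchors of known position, with $a=o(n)$. The diagonal blocks of the FIM are then at most $\mb D_i+a\mb I$, so Proposition \ref{pr:robust} bounds the total variance below by $\gamma_d-o(1)$.
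\item The radial information $n/2$ on a centered sphere reflects the eigenvalue $n/2$ found in \cite{LNPR1} and studied in \cite{WangLu}. Proposition \ref{pr:harm} applies without any assumption on the shape of the array.
\end{itemize}

\section{Accuracy in the Weakest Mode}\label{s:worst}

\subsection{A Bound for Every Dimension}

The node farthest from the centroid already improves \eqref{eq:known}.

\begin{theorem}\label{th:gap}
For all $n>d$,
\[
a_d(K_n)\le1+\frac{n-2}{2(d-1)}.
\]
\end{theorem}

\begin{IEEEproof}
Choose $i$ with $r_i$ largest. By \eqref{eq:harm}, $\tau_i\le n/2-1$. Since $\tau_i$ is the trace of $\mb D_i$ on a subspace of dimension $d-1$, we have $\lambda_{\min}(\mb D_i)\le\tau_i/(d-1)$. Now apply Proposition \ref{pr:node}.
\end{IEEEproof}

\subsection{The Conjectured Value in High Dimension}

When $n/d$ is bounded, the additive term in Theorem \ref{th:gap} and the rounding in \eqref{eq:known} both matter. Two further propositions handle this range. The first removes a bounded number of directions, after which most squared ranges dominate the sum of two squared radii, up to a factor close to $1$.

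\begin{proposition}\label{pr:proj}
Let $0<\delta,\epsilon\le1$, and consider $n>1/\delta$ distinct points. There is a nonempty set of at most $\lceil\delta^{-2}\rceil+\lceil4/(\delta\epsilon^2)\rceil$ nodes with the following property. Let $\mb y_i$ be $\mb p_i$ minus its nearest point in the affine hull of this set. Then all but at most $5\delta n^2$ ordered pairs $i\ne j$ satisfy
\begin{equation}\label{eq:good}
\|\mb y_i\|^2+\|\mb y_j\|^2\le(1+\epsilon)\ell_{ij}^2 .
\end{equation}
\end{proposition}

The second finds many weak modes for the simplified form that results.

\begin{proposition}\label{pr:count}
Let $\mb y_1,\dots,\mb y_m\in\R^{d'}$ be nonzero, with $m\ge d'$. Let $\mu>1$ and $\xi=2\mu/(\mu-1)$, and let $s$ be a positive integer such that
\begin{equation}\label{eq:hyp}
d'>\frac m{2\mu}+2s\xi .
\end{equation}
Then there is a subspace of $(\R^{d'})^m$ of dimension at least $\binom{d'}2+s^2/2$ on which
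\begin{equation}\label{eq:Q0}
\sum_{i<j}\frac{(\mb v_i^T\mb y_j+\mb v_j^T\mb y_i)^2}{\|\mb y_i\|^2+\|\mb y_j\|^2}\le\mu\|\mb v\|^2 .
\end{equation}
\end{proposition}

These are proved in Appendices \ref{a:proj} and \ref{a:count}.

\begin{theorem}\label{th:main}
\[
\lim_{d\to\infty}\ \sup_{n>d}\ \left|\frac{a_d(K_n)}{\max\{1,n/(2d)\}}-1\right|=0 .
\]
\end{theorem}

\begin{IEEEproof}
Fix $0<\epsilon\le1/2$, and let $d$ be large in terms of $\epsilon$. Put $A=\max\{1,n/(2d)\}$. If $n\ge d/\epsilon$, then \eqref{eq:known} and Theorem \ref{th:gap} give
\[
(1-\epsilon)A\le a_d(K_n)\le(1+3\epsilon)A .
\]
Assume from now on that $n<d/\epsilon$.

\emph{Upper bound.} Take an array in general position, and apply Proposition \ref{pr:proj} with $\delta=10^{-5}\epsilon^6$. It selects $k$ nodes, with $k$ bounded in terms of $\epsilon$. The space orthogonal to their affine hull has dimension $d'=d-k+1$. The other $m=n-k\ge d'$ nodes have $\mb y_i\ne\mb 0$.

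Set $\mu=(1+\epsilon)A$ and $s=\lfloor\epsilon^2d/32\rfloor$. Then $\xi\le4/\epsilon$, and
\[
\frac m{2\mu}+2s\xi\le\frac d{1+\epsilon}+\frac{\epsilon d}4\le d-\frac{\epsilon d}4<d'.
\]
Proposition \ref{pr:count} thus supplies a subspace on which \eqref{eq:Q0} holds. View its elements as displacements of the array that are orthogonal to the hull and vanish at the selected nodes.

On this subspace impose the linear conditions $\mb v_i^T\mb y_i=0$ for all $i$. Also impose $(\mb v_i-\mb v_j)^T\mb u_{ij}=0$ for each pair that violates \eqref{eq:good}. The remaining dimension is at least
\[
\binom{d'}2+\frac{s^2}2-n-5\delta n^2\ge\nu+\Big(\frac1{2048}-\frac5{10^5}\Big)\epsilon^4d^2-O_\epsilon(d)>\nu .
\]
For $\mb v$ in the remaining subspace,
\[
(\mb v_i-\mb v_j)^T(\mb p_i-\mb p_j)=-(\mb v_i^T\mb y_j+\mb v_j^T\mb y_i),
\]
and this vanishes if $i$ or $j$ is a selected node. By \eqref{eq:L}, \eqref{eq:good} and \eqref{eq:Q0}, we get $\mb v^T\mb L\mb v\le(1+\epsilon)\mu\|\mb v\|^2$. The min--max principle gives $\lambda(\mb p)\le(1+\epsilon)^2A$.

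\emph{Lower bound.} For $n\le2d$ use \eqref{eq:known}. For $n>2d$, let the columns of $\mb P$ be an orthonormal basis of a uniformly random $d$-dimensional subspace of $\mb 1^\perp\subset\R^n$. Almost surely its rows form an array, with centroid zero and $\mb P^T\mb P=\mb I$.

Each $\ell_{ij}^2/2$ is the squared length of the projection onto this subspace of a fixed unit vector in $\mb 1^\perp$. The Johnson--Lindenstrauss estimate \cite[Lemma 2.2]{DG} states that this squared length exceeds $(1+\epsilon)d/(n-1)$ with probability at most
\[
\exp\Big(\frac d2\big(\ln(1+\epsilon)-\epsilon\big)\Big)\le e^{-d\epsilon^2/12}.
\]
There are fewer than $d^2/\epsilon^2$ pairs, so for some choice of $\mb P$ no pair exceeds this value. Proposition \ref{pr:scatter} gives $\lambda(\mb p)\ge(n-1)/(2d(1+\epsilon))$. Since $\epsilon$ is arbitrary, the theorem follows.
\end{IEEEproof}

\subsection{Arrays with Vanishing Third Moments}

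For a symmetric array, displacements that involve all the nodes give the conjectured constant with no error term.

\begin{theorem}\label{th:skew}
Suppose that $\sum_i\mb p_i=\mb 0$ and $\sum_i\mb p_i^{\otimes3}=\mb 0$. Then $\lambda(\mb p)\le n/(2d)$. If $2d$ divides $n$, the supremum over such arrays equals $n/(2d)$.
\end{theorem}

\begin{IEEEproof}
Appendix \ref{a:quad} constructs finitely many homogeneous quadratic maps $\mb g_\alpha:\R^d\to\R^d$ with the following property. For $\mb x\ne\mb y$,
\begin{equation}\label{eq:quad}
\sum_\alpha\|\mb g_\alpha(\mb x)-\mb g_\alpha(\mb y)\|^2\ge2d\sum_\alpha\frac{\big((\mb g_\alpha(\mb x)-\mb g_\alpha(\mb y))^T(\mb x-\mb y)\big)^2}{\|\mb x-\mb y\|^2},
\end{equation}
and the left side is positive when $\mb x$ and $\mb y$ are linearly independent.

Let $\mb v^\alpha$ be the displacement $(\mb g_\alpha(\mb p_i))_i$ with its mean subtracted. By the two moment conditions, it is orthogonal to all rigid motions. Summing \eqref{eq:quad} over pairs of nodes gives
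\[
n\sum_\alpha\|\mb v^\alpha\|^2\ge2d\sum_\alpha(\mb v^\alpha)^T\mb L\mb v^\alpha\ge2d\,\lambda(\mb p)\sum_\alpha\|\mb v^\alpha\|^2 .
\]
The sum of the squared norms is positive, so $\lambda(\mb p)\le n/(2d)$.

For sharpness, place $n/(2d)$ nodes at each vertex of the regular cross-polytope, and use only the ranges between different vertices. By \cite{LNPR1}, the $(\nu+1)$-th smallest eigenvalue of this network is $n/(2d)$. Now separate the coincident nodes by a small centrally symmetric perturbation. The terms already present in \eqref{eq:L} change continuously, and the added terms are nonnegative.
\end{IEEEproof}

\subsection{Discussion}

\begin{itemize}
\item In high dimension, going from $d+1$ to $2d$ nodes brings no leading-order gain in the weakest mode. Beyond that point the gain is linear in $n$.
\item The upper bound in \eqref{eq:known} rests on showing that the $n$ largest eigenvalues of $\mb L$ sum to at least about $n^2/3$. That route would need $n^2/2$ to reach Theorem \ref{th:gap}, and this is false. Take two coaxial regular polygons in $\R^3$ with $2m$ and $m$ vertices, and let their separation tend to infinity. Then $\mb L$ splits into the Laplacian of $K_{2m,m}$ and two planar stiffness matrices. A regular $k$-gon has nonzero eigenvalues $k$ (once) and $k/2$ \cite{Zhu,LNPR1}. The sum in question therefore tends to $4n^2/9+2n/3$.
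\item For fixed $d$ and $n\to\infty$, our bounds on $a_d(K_n)$ still differ by the factor $d/(d-1)$. By Theorem \ref{th:skew}, an array can exceed $n/(2d)$ only if it has nonzero third central moments.
\end{itemize}

\section{Conclusions}\label{s:concl}

We have extended the optimization of sensor geometry from a single target to a network that localizes itself. The best information in the weakest mode is $(1+o(1))\max\{1,n/(2d)\}$ as the dimension grows, for all network sizes. This is the asymptotic form of the conjecture of Lew, Nevo, Peled and Raz. In each fixed dimension, the least total variance converges to $d^2+(d-2)^2$ times the ranging variance, and a uniform spherical array attains this limit. For large networks, both constants arise because at most half of the range information can be transverse.

\appendices

\section{Proof of Proposition \ref{pr:robust}}\label{a:robust}

Put $q=d-1$, $\theta=\sqrt{c/n}$ and $s=n-1+dc$. Since $\gamma_d\le2d^2$, the claim is trivial unless $\theta\le1/(8d^2)$, which we assume. Note that $n\le s\le n(1+d\theta^2)$. Define
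\[
t_i=\tr\mb D_i-\lambda_{\max}(\mb D_i),\qquad z_i=\frac1{t_i+qc},\qquad Z=\sum_iz_i .
\]
The largest eigenvalue is at least the mean eigenvalue, so $z_i\ge z_0:=d/(qs)$.

The arithmetic--harmonic mean inequality gives
\[
\tr(c\mb I+\mb D_i)^{-1}\ge q^2z_i+\frac{z_i}{sz_i-1}\ge\frac{\gamma_d}s+(q^2-1)\Big(z_i-\frac2s\Big).
\]
The last step bounds a convex function on $(1/s,\infty)$ by its tangent at $2/s$. It now suffices to prove
\begin{equation}\label{eq:Z}
Z\ge2-9d\theta .
\end{equation}
Indeed, summation then gives at least $\gamma_d(1-d\theta^2)-9d^3\theta\ge\gamma_d-10d^3\theta$.

Assume $Z<2$. Let $T=\theta n=c/\theta$ and $F=\{i:z_i\ge1/T\}$. Write $k=|F|$ and $A=\sum_{i\in F}z_i$. Then $k\le AT\le2\theta n$, and
\[
(n-k)z_0\ge\frac dq(1-3\theta)\ge1+\frac1{2q}.
\]
Consequently $b=\sum_{i\notin F}(z_i-z_0)$ satisfies $0\le b\le1-A-1/(2q)$. Put $\kappa=k+qc$ and $x=\kappa/T$. Then $x\le A+q\theta$. Since $q\theta\le1/(4q)$, we obtain
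\begin{equation}\label{eq:x}
1-x\ge\max\{b,\,1/(4q)\}.
\end{equation}

Apply Proposition \ref{pr:harm} to the nodes outside $F$, about their own centroid. Call their transverse informations $\tau_i'$. Restoring $F$ adds at most $k$ to the trace transverse to any fixed direction, so $t_i\le\tau_i'+k$. Hence $1+\tau_i'\ge1/z_i-\kappa>0$, and
\[
2\le\sum_{i\notin F}\frac{z_i}{1-\kappa z_i}\le Z-A+\frac\kappa{1-x}\sum_{i\notin F}z_i^2 .
\]
Writing $z_i^2=z_i(z_i-z_0)+z_0z_i$ gives $\sum_{i\notin F}z_i^2\le b/T+2z_0$. By \eqref{eq:x} and $\kappa<T$,
\[
2\le Z-A+x+8qTz_0\le Z+q\theta+8d\theta .
\]
This proves \eqref{eq:Z}.

\section{Proof of Proposition \ref{pr:proj}}\label{a:proj}

We use a potential argument of the kind familiar from regularity lemmas \cite{FK}. Let $\rho_i>0$ be the $\lceil\delta n\rceil$-th smallest of the $n$ distances from node $i$, counting the distance to itself. At least $\delta n$ nodes lie within distance $\rho_i$ of node $i$, and fewer than $\delta n$ are strictly closer.

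Select $\lceil\delta^{-2}\rceil$ nodes independently and uniformly. Call node $i$ \emph{covered} if a selected node lies within distance $\rho_i$ of it. This fails with probability at most $e^{-1/\delta}\le\delta$. Fix a selection with at most $\delta n$ uncovered nodes, and keep this set of covered nodes from now on. Every covered node has $\|\mb y_i\|\le\rho_i$, and this remains true when more nodes are selected.

Call an ordered pair $i\ne j$ \emph{eligible} if both nodes are covered and $\ell_{ij}\ge\max\{\rho_i,\rho_j\}$. At most $4\delta n^2$ pairs are not eligible.

Since $\|\mb y_i-\mb y_j\|\le\ell_{ij}$, a pair that violates \eqref{eq:good} has $2\mb y_i^T\mb y_j>\epsilon\ell_{ij}^2$. If it is eligible, selecting node $j$ decreases $\|\mb y_i\|^2$ by
\[
\frac{(\mb y_i^T\mb y_j)^2}{\|\mb y_j\|^2}>\frac{\epsilon^2\ell_{ij}^4}{4\rho_j^2}\ge\frac{\epsilon^2\rho_i^2}4 .
\]
Suppose that more than $\delta n^2$ eligible pairs violate \eqref{eq:good}. Then some $j$ is the second entry of more than $\delta n$ of them. Selecting it decreases the potential $\sum_{i\text{ covered}}\|\mb y_i\|^2/\rho_i^2$ by more than $\delta\epsilon^2n/4$. The potential lies in $[0,n]$, so this can happen at most $4/(\delta\epsilon^2)$ times. When the process stops, at most $5\delta n^2$ pairs violate \eqref{eq:good}.

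\section{Proof of Proposition \ref{pr:count}}\label{a:count}

Let $\mb Y$ and $\mb V$ have rows $\mb y_i^T$ and $\mb v_i^T$. Let $\mb G=\mb Y\mb Y^T$, let $\mb R$ be its diagonal part, and put
\[
\mb M=\mb G-\mu\mb R .
\]
Denote the eigenvalues of $\mb M$ by $\omega_1\ge\dots\ge\omega_m$. Since $\mb G$ has rank at most $d'$, we have $\omega_a\le0$ for $a>d'$.

\emph{Reduction to pairs of eigenvalues.} Define $\mathcal A\mb V=\mb V\mb Y^T+\mb Y\mb V^T$. On symmetric matrices define the positive definite operator $\mathcal N\mb X=2(\mb R\mb X+\mb X\mb R)$. The left side of \eqref{eq:Q0} is at most $\langle\mb V,\mathcal A^*\mathcal N^{-1}\mathcal A\mb V\rangle$.

The operators $\mathcal A^*\mathcal N^{-1}\mathcal A$ and $\mathcal N^{-1/2}\mathcal A\mathcal A^*\mathcal N^{-1/2}$ have the same nonzero eigenvalues. By the law of inertia, the number of these that exceed $\mu$ equals the number of positive eigenvalues of
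\[
\mathcal A\mathcal A^*-\mu\mathcal N:\quad\mb X\mapsto2(\mb M\mb X+\mb X\mb M).
\]
This is the number of pairs $a\le b$ with $\omega_a+\omega_b>0$. Every such pair has $a\le d'$, and there are $md'-\binom{d'}2$ pairs $a\le b$ with $a\le d'$. It therefore suffices to find $s^2/2$ pairs among the latter with $\omega_a+\omega_b\le0$.

Let $I=\{d'-s+1,\dots,d'\}$ and $e=\omega_{d'-s+1}$. If $e\le0$, use the pairs within $I$. If $e>0$ and at least $s$ eigenvalues are at most $-e$, pair their indices with those in $I$. Either case gives at least $s^2/2$ distinct unordered pairs.

\emph{The remaining case is impossible.} Rescale $\mb Y$ so that $e=1$. Then $\mb M$ has at least $d'-s$ eigenvalues in $[1,\infty)$, and fewer than $s$ in $(-\infty,-1]$. Put $x_i=\mu\|\mb y_i\|^2$ and $F=\{i:x_i>\xi\}$, and let $S$ be the complement of $F$. Subscripts $F$ and $S$ denote principal submatrices.

The matrix $\mb M_F+\mb I$ is congruent to
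\[
\widehat{\mb G}-\mu\mb I+\mb R_F^{-1}\prec\widehat{\mb G}-\frac{\mu+1}2\mb I,\qquad\widehat{\mb G}=\mb R_F^{-1/2}\mb G_F\mb R_F^{-1/2}.
\]
Here $\widehat{\mb G}$ is positive semidefinite with trace $|F|$. So at most $2|F|/(\mu+1)$ of its eigenvalues exceed $(\mu+1)/2$. Hence $\mb M_F+\mb I$ has at least $|F|(\mu-1)/(\mu+1)$ negative eigenvalues. By interlacing this number is less than $s$, and so $|F|\le s\xi$.

Let $t=d'-s-|F|$. By interlacing, $\mb M_S$ has at least $t$ eigenvalues in $[1,\infty)$ and fewer than $s$ in $(-\infty,-1]$. Also $\mb M_S\succeq-\xi\mb I$. Taking the trace of $\mb M_S+\mb I$ gives
\begin{equation}\label{eq:tr1}
2t-s\xi\le\sum_{i\in S}\Big(1-\Big(1-\frac1\mu\Big)x_i\Big).
\end{equation}
Next, $\mb G_S-(\mb I+\mu\mb R_S)$ has at least $t$ nonnegative eigenvalues. Thus the positive semidefinite matrix $(\mb I+\mu\mb R_S)^{-1/2}\mb G_S(\mb I+\mu\mb R_S)^{-1/2}$ has at least $t$ eigenvalues in $[1,\infty)$. Taking its trace gives
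\begin{equation}\label{eq:tr2}
t\le\frac1\mu\sum_{i\in S}\frac{x_i}{1+x_i}\le\frac1{4\mu}\sum_{i\in S}(1+x_i).
\end{equation}
Use \eqref{eq:tr1} if $\sum_{i\in S}x_i\ge|S|$, and \eqref{eq:tr2} otherwise. In both cases $t\le m/(2\mu)+s\xi/2$. Since $\xi\ge2$,
\[
d'=t+s+|F|\le\frac m{2\mu}+2s\xi ,
\]
which contradicts \eqref{eq:hyp}.

\section{Derivation of \eqref{eq:quad}}\label{a:quad}

Let $\mb b_1,\dots,\mb b_d$ be the standard basis of $\R^d$. Consider tuples $(\mb A_1,\dots,\mb A_d)$ of skew-symmetric matrices, with squared norm $\frac12\sum_k\|\mb A_k\|^2$. Each tuple defines the quadratic map $\mb g(\mb x)=\sum_kx_k\mb A_k\mb x$.

Fix $\mb x\ne\mb y$, and put
\[
\Delta=\|\mb x\|^2-\|\mb y\|^2,\qquad w=\|\mb x\|^2\|\mb y\|^2-(\mb x^T\mb y)^2 .
\]
For a subspace of tuples, let $T$ and $U$ be the sums over an orthonormal basis of
\[
\|\mb g(\mb x)-\mb g(\mb y)\|^2\qquad\text{and}\qquad\frac{\big((\mb g(\mb x)-\mb g(\mb y))^T(\mb x-\mb y)\big)^2}{\|\mb x-\mb y\|^2},
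\]
respectively. Both are traces of quadratic forms. They are therefore independent of the basis and additive over orthogonal subspaces.

The whole space has an orthonormal basis with maps $x_k\mb E_{ab}\mb x$, where $\mb E_{ab}=\mb b_a\mb b_b^T-\mb b_b\mb b_a^T$ and $a<b$. For these maps,
\[
(\mb g(\mb x)-\mb g(\mb y))^T(\mb x-\mb y)=(x_k-y_k)\,\mb x^T\mb E_{ab}\mb y .
\]
Moreover $\sum_{a<b}(\mb x^T\mb E_{ab}\mb y)^2=w$ and $\sum_{a<b}\mb E_{ab}^T\mb E_{ab}=(d-1)\mb I$. For the whole space this gives
\[
T=(d-1)(\Delta^2+2w),\qquad U=w .
\]

Next, for $l=1,\dots,d$, take the tuple $\mb A_k=(\mb b_l\mb b_k^T-\mb b_k\mb b_l^T)/\sqrt{d-1}$. These $d$ tuples are orthonormal. Their maps are the columns of $\mb N(\mb x)/\sqrt{d-1}$, where $\mb N(\mb x)=\|\mb x\|^2\mb I-\mb x\mb x^T$. Direct expansion gives
\[
\|\mb N(\mb x)-\mb N(\mb y)\|^2=(d-1)\Delta^2+2w,\qquad\|(\mb N(\mb x)-\mb N(\mb y))(\mb x-\mb y)\|^2=w\|\mb x-\mb y\|^2 .
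\]
Their span thus has $T=\Delta^2+2w/(d-1)$ and $U=w/(d-1)$.

Let the $\mb g_\alpha$ come from an orthonormal basis of the orthogonal complement of this span. Subtracting, we find
\[
U=\frac{d-2}{d-1}\,w,\qquad T=(d-2)\Delta^2+2d\,U .
\]
This proves \eqref{eq:quad}. Since $d\ge3$, it also shows that $T>0$ whenever $w>0$.

\end{document}
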